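\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\BQP}{\mathbf{BQP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\E}{\mathop{\mathrm{E}}\nolimits}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dom}{\mathop{\mathrm{dom}}}
\newcommand{\eps}{\varepsilon}
\def\qed{\quad\vrule height8pt width4pt depth1.5pt \bigbreak}

\begin{document}
\title{\Large\bf Complexity Limitations on Quantum Key Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}
{\em
We ask what two quantum computers can do with a common random oracle when they exchange classical messages and store classical data between rounds. Both may query the oracle in superposition in every round, and they may disagree with positive probability.
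\begin{itemize}
\item For any constant number of rounds, an eavesdropper making polynomially many classical queries can make the two views almost independent. Hence there is no constant-round key agreement.
\item Key agreement remains impossible if the parties store logarithmically many qubits, or if the last message is quantum.
\item There is a relativized world where $\P=\BQP$, quantum-secure one-way functions exist, and every constant-round protocol with classical messages and memory is broken in deterministic polynomial time.
\item The independence theorem is false for many rounds. There is a protocol with $2n+2$ rounds and one query per round for which independence within $\Theta(n^{-4})$ takes more than $2^{n-1}$ classical queries. For classical parties, polynomially many queries always suffice.
\end{itemize}
}

\section{Introduction}

Fortnow and Rogers~\cite{FR} asked whether a random oracle, the ideal form of a one-way function, gives quantum computers any advantage over classical ones. For decision problems we now have an answer. Turturean~\cite{Tur} proved the conjecture of Aaronson and Ambainis~\cite{AA}. \c{C}akan, Khurana and Tomer~\cite{CKT} and Bansal, Lovett and Sinha~\cite{BLS} then proved a strong form of it, proposed by Blanc, Docter, Strassle and Tan~\cite{BDST}. It follows that if $\P=\PSPACE$ then $\P=\BQP$ relative to a random oracle.

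What about two quantum computers that talk to each other? Impagliazzo and Rudich~\cite{IR} showed that classical parties cannot use a random oracle to agree on a secret key. In the form given by Barak and Mahmoody~\cite{BM}, the proof finds polynomially many queries whose answers, together with the transcript, make the parties' views almost independent. Independent views contain no common secret.

Whether quantum parties with a classical channel can do better is a central open question about quantum random oracles~\cite{ACC}. The results on decision problems do not answer it. A party may \emph{sample} its message, and Yamakawa and Zhandry~\cite{YZ} showed that quantum machines can sample strings from a random oracle that no efficient classical machine can find.

Several cases are known. Li, Li, Li and Liu~\cite{LLLL} break all protocols in which the parties never disagree. When disagreement is allowed, Kitagawa, Nishimaki, Villanyi and Yamakawa~\cite{KNVY} break protocols whose queries are classical before the last round, and constant-round protocols in which one party makes only classical queries. \c{C}akan, Khurana and Tomer~\cite{CKT} break public-key encryption with classical keys, which is the two-message case with classical memory. Another recent preprint~\cite{CE} also breaks such encryption, working with protocols in which Alice keeps classical memory. We know of no earlier attack on imperfect protocols of three or more messages in which both parties make quantum queries throughout.

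We prove the independence theorem for every constant number of rounds, provided the parties keep classical data between rounds. This covers every constant-round classical protocol that calls quantum subroutines. The eavesdropper is classical, and her number of queries does not depend on the length of the messages, the memory or the oracle. The proof compares the protocol with an experiment in which each party has a private oracle. It passes between the two by replacing each party's knowledge of the oracle, in turn, with a few fixed bits that the other party is unlikely to touch.

We then show that the restriction on rounds is a real one. In our second main theorem, each batch of queries that removes a correlation between the parties creates another on a set twice as large. So the Barak--Mahmoody independence lemma has no quantum analogue for many rounds.

We do not settle the general question. Our counterexample is not a key agreement protocol. Key agreement with polynomially many rounds, or with polynomially many qubits of memory, remains open.

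\section{Definitions}

\subsection{Preliminaries}

An \emph{oracle} is a string $x\in\{-1,1\}^N$, and $\mu$ denotes the uniform distribution. As in~\cite{FR}, a \emph{condition} $\sigma$ is a partial function on the coordinates, here with values in $\{-1,1\}$. We write $|\sigma|$ for the size of its domain and $x^\sigma$ for $x$ overwritten by $\sigma$. In $x^{\sigma,\tau}$ we overwrite first by $\sigma$ and then by $\tau$.

Let $\alpha$ map a Boolean cube to a finite-dimensional Hilbert space. It has a Fourier expansion $\alpha(x)=\sum_S\hat\alpha(S)\prod_{j\in S}x_j$ and hence a degree. Put
\[
\|\alpha\|^2=\E_\mu|\alpha(x)|^2,\qquad \Inf_j(\alpha)=\sum_{S\ni j}|\hat\alpha(S)|^2 .
\]
If $\alpha$ has degree at most $d$ then $\sum_j\Inf_j(\alpha)\le d\|\alpha\|^2$. We write $\alpha|\sigma$ for the restriction of $\alpha$ by $\sigma$, a function of the coordinates outside $\dom\sigma$. Fixing a coordinate $i$ to a uniform value preserves $\|\alpha\|^2$ on average, and also $\Inf_j(\alpha)$ for each $j\ne i$.

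Bonami's inequality (see~\cite{OD}), applied to each real component of $\alpha$, and the triangle inequality in $L_2$ give
\begin{equation}\label{eq:bonami}
\E_\mu|\alpha(x)|^4\le 9^d\|\alpha\|^4 .
\end{equation}

\subsection{Quantum computation}

A quantum query multiplies the basis state $|j,z\rangle$ by $x_j$ and leaves a null query $|{\perp},z\rangle$ unchanged. Computation between queries is free. An algorithm that knows $\sigma$ can simulate a query to $x^\sigma$ with one query to $x$. After $q$ queries, the unnormalized state belonging to a measurement outcome is a vector-valued function of $x$ of degree at most $q$~\cite{BBCMW}.

A \emph{test} receives a classical string and an oracle and outputs a bit. Two distributions on strings and oracles are \emph{$(q,\eps)$-close} if the acceptance probabilities of every $q$-query test differ by at most $\eps$.

We use two known results. The first is the hybrid argument of Bennett, Bernstein, Brassard and Vazirani~\cite{BBBV}.

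\begin{lemma}[BBBV]\label{lem:bbbv}
Fix a $q$-query algorithm and an oracle $x$. Let $\sigma$ be a random condition with $\Pr[j\in\dom\sigma]\le\eta$ for every $j$. The expected trace distance between the final states on $x$ and on $x^\sigma$ is at most $2q\sqrt\eta$.
\end{lemma}

Indeed, the distance is at most twice the sum, over the $q$ queries made on $x$, of the norm of the part of the state that queries $\dom\sigma$. Each of these norms has mean square at most $\eta$.

The second is the strong simulation theorem~\cite[Theorem 7.1]{CKT}, also proved in~\cite{BLS}.

\begin{theorem}[CKT, BLS]\label{thm:sim}
There is a constant $c_0$ with the following property. Let $f(x)$ be the acceptance probability of a $q$-query quantum algorithm, $q\ge1$, and let $0<\eps,\delta<1/2$. Some decision tree of depth at most $(q\log_2(1/\delta)/\eps)^{c_0}$ outputs a number within $\eps$ of $f(x)$ on all but a $\delta$ fraction of oracles.
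\end{theorem}

\subsection{Protocols}

An \emph{$(R,T)$-protocol} has $R$ rounds and a common uniform oracle $x$. Alice speaks in the odd rounds and Bob in the even ones. The speaker runs a quantum algorithm with at most $T\ge1$ queries, chosen according to the transcript and her earlier outcomes. It ends in a measurement with finitely many outcomes. Part of the outcome is her message, and the rest stays private. No quantum state survives the round.

The \emph{views} $v_A$ and $v_B$ are the lists of the parties' outcomes. Keys $k_A$ and $k_B$, if any, are functions of the respective view and the transcript. Queries made after the last message count as further rounds with empty messages.

An \emph{eavesdropper} sees the transcript and makes classical queries to $x$. Her \emph{history} $\Pi$ consists of the transcript and her queries with their answers.

\begin{definition}
An eavesdropper \emph{$\eps$-separates} a protocol if the distribution of $(\Pi,v_A,v_B)$ is within total variation distance $\eps$ of one in which $v_A$ and $v_B$ are independent given $\Pi$.
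\end{definition}

Every protocol whose parties make classical queries is $\eps$-separated with a number of queries polynomial in $RT/\eps$~\cite{BM,HOZ}.

\subsection{Sources}

For nonzero $\alpha$, let $\mu_\alpha$ be the distribution with density $|\alpha(x)|^2/\|\alpha\|^2$ relative to $\mu$. Call $\alpha$ \emph{$h$-light} if $\Inf_j(\alpha)\le h\|\alpha\|^2$ for every $j$.

A \emph{source} of degree $d$ is a finite family $(\alpha_v)$ of functions of degree at most $d$, not all zero. It describes the distribution in which $(v,x)$ has probability proportional to $|\alpha_v(x)|^2$. We identify the source with the direct sum $\alpha=\bigoplus_v\alpha_v$, and call the source $h$-light when $\alpha$ is. One should think of $v$ as a party's view and of the source as everything she knows about the oracle.

\section{Presampling}

In this section we show that a party's knowledge can be replaced with a few fixed bits of the oracle. This is the presampling idea of Unruh~\cite{Unruh} and of Coretti, Dodis, Guo and Steinberger~\cite{CDGS}. Guo, Li, Liu and Zhang~\cite{GLLZ} connected its quantum form with the Aaronson--Ambainis conjecture. We need a version in which no particular bit is likely to be fixed.

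\begin{theorem}\label{thm:pre}
There is an integer $c$ with the following property. Let $q,d\ge1$, $0<\eps<1/2$ and $h=(\eps/(2qd))^c$. Let $(v,x)$ be drawn from a $\theta$-light source of degree $d$. Then there is a random condition $\pi$, jointly distributed with $v$, such that
\begin{enumerate}
\item $\Pr[j\in\dom\pi]\le\theta/h$ for every $j$,
\item $\E|\pi|\le d/h$, and
\item $(v,x)$ and $(v,u^\pi)$ are $(q,\eps)$-close, where $u$ is an independent uniform oracle.
\end{enumerate}
\end{theorem}

We derive Theorem~\ref{thm:pre} from two lemmas. The first concerns a procedure in the style of~\cite{AA,ACC}, which we call the \emph{$h$-scan} for $\alpha$. Start with the empty condition $\sigma$. While $\alpha|\sigma$ is not $h$-light, query the first $j$ with $\Inf_j(\alpha|\sigma)>h\|\alpha|\sigma\|^2$ and add the answer to $\sigma$.

\begin{lemma}\label{lem:scan}
Let $\alpha$ have degree at most $d$. On an oracle drawn from $\mu_\alpha$, the $h$-scan queries $j$ with probability at most $\Inf_j(\alpha)/(h\|\alpha\|^2)$. Its expected number of queries is at most $d/h$.
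\end{lemma}

\begin{lemma}\label{lem:fool}
There is an integer $c$ such that, for $q,d\ge1$ and $0<\eps<1/2$, if $\alpha$ has degree at most $d$ and is $h$-light with $h\le(\eps/(2qd))^c$, then $\mu_\alpha$ and $\mu$ are $(q,\eps)$-close.
\end{lemma}

Proof of Theorem~\ref{thm:pre}.
Let $\pi$ be the result of the $h$-scan for $\alpha_v$ on $x$. The view $v$ has probability $\|\alpha_v\|^2/\|\alpha\|^2$, and $\sum_v\Inf_j(\alpha_v)=\Inf_j(\alpha)$. So averaging Lemma~\ref{lem:scan} over $v$ gives the first two items. Given $v$ and $\pi$, the remaining coordinates of $x$ have distribution $\mu_{\alpha_v|\pi}$, and $\alpha_v|\pi$ is $h$-light. Lemma~\ref{lem:fool} gives the third item. \qed

Proof of Lemma~\ref{lem:scan}.
The scan reaches the node $\sigma$ with probability $2^{-|\sigma|}\|\alpha|\sigma\|^2/\|\alpha\|^2$. The nodes at which it queries $j$ define disjoint subcubes in which $j$ is free. Summing over these nodes,
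\[
h\sum_\sigma2^{-|\sigma|}\|\alpha|\sigma\|^2\le\sum_\sigma2^{-|\sigma|}\Inf_j(\alpha|\sigma)\le\Inf_j(\alpha).
\]
This is the first claim. Summing over $j$ gives the second. \qed

Proof of Lemma~\ref{lem:fool}.
Assume $\|\alpha\|=1$, and let $f$ be the acceptance probability of a test. Apply Theorem~\ref{thm:sim} with accuracy $\eps/8$ and $\delta=9^{-d}(\eps/8)^2$. We get a tree of depth $D$, polynomial in $qd/\eps$, computing a function $g$. We may assume that $g$ has values in $[0,1]$ and that the tree repeats no query.

By~(\ref{eq:bonami}) and Cauchy--Schwarz, the set where $|f-g|>\eps/8$ has $\mu_\alpha$-probability at most $3^d\sqrt\delta=\eps/8$. So replacing $f$ with $g$ changes the expectation by at most $\eps/4$ under either distribution. It remains to bound
\begin{equation}\label{eq:leaves}
|\E_{\mu_\alpha}g-\E_\mu g|\le\sum_{\text{leaves }\lambda}2^{-|\lambda|}\,\bigl|\,\|\alpha|\lambda\|^2-1\bigr| .
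\end{equation}

For a node $\lambda$, let $\bar\alpha_\lambda$ be the average of $\alpha$ over the coordinates in $\dom\lambda$. It consists of the Fourier terms of $\alpha$ that avoid $\dom\lambda$. Hence its influences are at most $h$, and $1-Dh\le\|\bar\alpha_\lambda\|^2\le1$. Let
\[
e_k^2=\sum_\lambda2^{-|\lambda|}\,\|\alpha|\lambda-\bar\alpha_\lambda\|^2,
\]
where the sum is over the leaves of the tree cut off at depth $k$. Then $e_0=0$.

Suppose the tree queries $j$ at $\lambda$, and let $\lambda'$ be the child with $x_j=b$. Write $\bar\alpha_\lambda=\bar\alpha_{\lambda'}+x_j\beta$, where $\beta$ does not depend on $x_j$. Then $\|\beta\|^2\le h$ and
\[
\alpha|\lambda'-\bar\alpha_{\lambda'}=(\alpha|\lambda-\bar\alpha_\lambda)\big|_{x_j=b}+b\beta .
\]
On average over $b$, the first term on the right has the same squared norm as $\alpha|\lambda-\bar\alpha_\lambda$. The triangle inequality gives $e_{k+1}\le e_k+\sqrt h$, and so $e_D\le D\sqrt h$.

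With the weights $2^{-|\lambda|}$ on the leaves, $\|\alpha|\lambda\|-1$ therefore has root mean square at most $D\sqrt h+Dh\le2D\sqrt h$. Also $\|\alpha|\lambda\|+1$ has root mean square at most $2$. By Cauchy--Schwarz, (\ref{eq:leaves}) is at most $4D\sqrt h$. This is at most $\eps/2$ when $c$ is large enough. \qed

\section{Constant-Round Protocols}

We now show that a few classical queries account for all the correlation between the parties.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for $0<\eps<1/2$, every $(R,T)$-protocol is $\eps$-separated by a deterministic eavesdropper making at most $(2TR/\eps)^{C^R}$ classical queries.
\end{theorem}

\begin{corollary}\label{cor:ka}
With the same number of queries, a deterministic eavesdropper outputs $k_B$ with probability at least $\Pr[k_A=k_B]-2\eps$.
\end{corollary}

Thus constant-round key agreement cannot have superpolynomial security. If $T$ is polynomial in $n$ and $R=o(\log n)$, the attack still makes only $2^{n^{o(1)}}$ queries.

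We describe the eavesdropper, Eve, and then state a stronger lemma from which both results follow.

\subsection{The eavesdropper}

Put $d=TR$ and $\gamma=\eps/(14R)$, and take $c$ from Theorem~\ref{thm:pre}. Starting with $q_R=2T$, define backwards
\[
h_t=\Bigl(\frac{\gamma}{2q_td}\Bigr)^c,\quad
\eta_t=\Bigl(\frac{\gamma}{2q_t}\Bigr)^2,\quad
\theta_t=h_t\eta_t,\quad
Q_t=\Bigl\lceil\frac{d}{\gamma\theta_t}\Bigr\rceil,\quad
q_{t-1}=T+Q_t+q_t .
\]
The thresholds $\theta_t$ increase with $t$. The numbers $z_t=2q_td/\gamma$ satisfy $z_R\le(2TR/\eps)^4$ and $z_{t-1}\le z_t^{c+5}$. Hence $\sum_{t=1}^R Q_t\le q_0\le(2TR/\eps)^{C^R}$ for a suitable constant $C$.

Eve is defined through an \emph{ideal experiment}, in which Alice and Bob start with independent uniform oracles $y_A$ and $y_B$. Let $K$ be the condition formed by Eve's answers so far. Between rounds we maintain three properties.
\begin{itemize}
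\item Both oracles agree with $K$.
\item Given the history, $(v_A,y_A)$ and $(v_B,y_B)$ are independent.
\item Each of these pairs is described by a source of degree at most $d$ on the coordinates outside $\dom K$, and the history determines both sources.
\end{itemize}
Initially both sources are constant. Round $t$ has three steps.
\begin{enumerate}
\item The speaker runs her algorithm on her own oracle and sends her message. Let $\phi_{v,o}$ be the unnormalized state for outcome $o$ when her view is $v$. Her source $(\alpha_v)$ becomes $(\alpha_v\otimes\phi_{v,o})$, where we keep only the outcomes consistent with the message. Its degree grows by at most $T$.
\item Eve runs the $\theta_t$-scan for this source on the speaker's oracle, cutting it off after $Q_t$ queries. The source is restricted by the answers.
\item The listener's oracle is overwritten by the same answers. If they occupy a set $J$ of coordinates, each function $\alpha_v$ in the listener's source becomes
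\[
y\ \longmapsto\ \bigoplus_{w\in\{-1,1\}^J}2^{-|J|/2}\alpha_v(y,w).
\]
This forgets the old values on $J$. It does not increase the degree, and it changes neither the norms nor the influences of the other coordinates.
\end{enumerate}
The first two steps involve only the speaker's pair and the history, so the three properties are preserved.

By Lemma~\ref{lem:scan} and Markov's inequality, each scan is cut off with probability at most $\gamma$. After round $t$, both sources are $\theta_t$-light unless one of the last two scans was cut off.

In the real protocol Eve updates the two sources by the same rules, but sends all her queries to $x$. If the history is impossible in the ideal experiment, she makes no more queries. She never affects the parties, so she may do all this after the protocol ends.

\subsection{Merging the oracles}

We turn the ideal experiment into a distribution $I_t$ with a single oracle. Draw the ideal history $\Pi$ after round $t$. If both sources are $\theta_t$-light, apply Theorem~\ref{thm:pre} to each, with $q=q_t$ and error $\gamma$. This gives pairs $(v_A,\pi_A)$ and $(v_B,\pi_B)$, which we draw independently. Otherwise draw the views from their sources and let both conditions be empty. In either case, for each party $P$ and given $\Pi$,
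\begin{equation}\label{eq:spread}
\Pr[j\in\dom\pi_P]\le\eta_t\ \text{ for all }j,\qquad \E|\pi_P|\le d/h_t\le Q_t .
\end{equation}

Let $u$ be a fresh uniform oracle. Exchanging $(v_P,y_P)$ with $(v_P,u^{K,\pi_P})$ changes the acceptance probability of a $q_t$-query test by at most $3\gamma$, on average over the ideal history. Here $\gamma$ comes from Theorem~\ref{thm:pre}, and $2\gamma$ from the chance that a scan was cut off. The test may also receive $\Pi$ and any data independent of $P$'s variables and $u$ given $\Pi$. We call this an \emph{exchange for $P$ at time $t$}.

The distribution $I_t$ consists of the string $(\Pi,v_A,v_B)$ and the oracle obtained from $u^K$ by overwriting with both conditions. The condition of the speaker of round $t$ is applied last.

\begin{lemma}\label{lem:merge}
After round $t$ of the real protocol, the distribution of $(\Pi,v_A,v_B)$ and $x$ is $(q_t,14t\gamma)$-close to $I_t$.
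\end{lemma}

Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ka}.
Apply Lemma~\ref{lem:merge} with $t=R$ to tests that make no queries. The real and ideal distributions of $(\Pi,v_A,v_B)$ are within distance $\eps$, and in the ideal one the views are independent given $\Pi$.

For the corollary, Eve outputs the most likely value of $k_B$ given $\Pi$ in the ideal experiment. There $k_A$ is independent of $k_B$ given $\Pi$, so her guess succeeds with probability at least $\Pr[k_A=k_B]$. Passing to the real protocol changes each of the two probabilities by at most $\eps$. \qed

Proof of Lemma~\ref{lem:merge}.
For $t=0$ the distributions are equal. Assume the lemma for $t$, and suppose that Alice speaks in round $t+1$. The other case is symmetric.

Let $\mathcal S$ consist of Alice's round followed by Eve's scan. It makes at most $T+Q_{t+1}$ queries, and its only classical input is $(\Pi,v_A)$. Primes will denote objects at time $t+1$. Let $\kappa$ be the condition formed by Eve's new answers, so that $K'=K\cup\kappa$.

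Fix a test $\mathcal T$ with $q_{t+1}$ queries and input $(\Pi',v_A',v_B)$. Together $\mathcal S$ and $\mathcal T$ make at most $q_t$ queries. We follow the acceptance probability of $\mathcal T$ through eight experiments.
\[
\begin{array}{c|l|l}
 & \text{origin of }(\Pi',v_A') & \text{oracle given to }\mathcal T\\ \hline
0 & \mathcal S\text{ run on }x & x\\
1 & \mathcal S\text{ run on }u^{K,\pi_A,\pi_B} & u^{K,\pi_A,\pi_B}\\
2 & \mathcal S\text{ run on }u^{K,\pi_A} & u^{K,\pi_A,\pi_B}\\
3 & \mathcal S\text{ run on }y_A & y_A^{\pi_B}\\
4 & \text{ideal experiment} & u^{K',\pi_A',\pi_B}\\
5 & \text{ideal experiment} & u^{K,\pi_B,\kappa,\pi_A'}\\
6 & \text{ideal experiment} & y_B^{\kappa,\pi_A'}\\
7 & \text{ideal experiment} & u^{K',\pi_B',\pi_A'}
\end{array}
\]
Experiment~0 is the real protocol. In all the others $\Pi$ is the ideal history at time $t$. Experiment~7 is $I_{t+1}$.

\emph{From 0 to 1.} The change is at most $14t\gamma$, by the induction hypothesis applied to $\mathcal S$ followed by $\mathcal T$.

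\emph{From 1 to 2.} Given $\Pi$, the condition $\pi_B$ is independent of $(v_A,u^{K,\pi_A})$. By~(\ref{eq:spread}) and Lemma~\ref{lem:bbbv}, removing it changes the output of $\mathcal S$ by at most $2q_t\sqrt{\eta_t}=\gamma$ in expected total variation. The test has the same oracle and the same $v_B$ in both experiments. So the change is at most $\gamma$.

\emph{From 2 to 3.} This is an exchange for Alice at time $t$, with $(v_B,\pi_B)$ as independent data. It costs $3\gamma$. Now $(\Pi',v_A',y_A)$ is distributed as in the ideal experiment after round $t+1$. Given $\Pi$, it is independent of $(v_B,\pi_B)$.

\emph{From 3 to 4.} This is an exchange for Alice at time $t+1$, again with $(v_B,\pi_B)$ as independent data. It costs $3\gamma$.

\emph{From 4 to 5.} The two oracles are equal unless $\dom\pi_B$ meets $\dom\kappa\cup\dom\pi_A'$. Given $\Pi$, the latter set is independent of $\pi_B$. Its expected size is at most $2Q_{t+1}$. By~(\ref{eq:spread}), the sets meet with probability at most $2Q_{t+1}\eta_t\le\gamma$.

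\emph{From 5 to 6.} This is an exchange for Bob at time $t$, with $(\Pi',v_A',\pi_A')$ as independent data. It costs $3\gamma$. Given $\Pi'$, the pair $(v_B,y_B^\kappa)$ is now drawn from Bob's source at time $t+1$, independently of $(v_A',\pi_A')$.

\emph{From 6 to 7.} This is an exchange for Bob at time $t+1$. It costs $3\gamma$.

The changes after experiment~1 add up to at most $14\gamma$. \qed

\subsection{Extensions}

The attack survives a quantum last message. Suppose an $(R,T)$-protocol ends with a message from Alice. Bob then makes $T$ queries and produces $k_B$ and a quantum message. Alice makes $T$ queries to compute $k_A$ from this message and her view.

\begin{theorem}\label{thm:last}
An eavesdropper who intercepts the quantum message outputs $k_B$ with probability at least $\Pr[k_A=k_B]-3\eps$. She makes the classical queries of Theorem~\ref{thm:main} and $T$ quantum queries.
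\end{theorem}

Proof.
Eve draws a fresh pair $(\tilde v_A,\tilde\pi_A)$ from its distribution in $I_R$ given $\Pi$. She runs Alice's last algorithm on the intercepted message, with view $\tilde v_A$ and oracle $x^{\tilde\pi_A}$.

Bob's computation followed by hers is a test with $2T=q_R$ queries. So we may pass to $I_R$ at a cost of $\eps$. There the oracle is $z^{\pi_A}$ with $z=u^{K,\pi_B}$. The test does not use $v_A$, so by Lemma~\ref{lem:bbbv} we may remove $\pi_A$ at a cost of $\gamma$. By the same lemma, we may then change Bob's oracle from $z$ to $z^{\tilde\pi_A}$ at a cost of $\gamma$.

This is now the honest experiment in $I_R$, whose success probability is within $\eps$ of $\Pr[k_A=k_B]$. Finally $2\gamma\le\eps$. \qed

The case $R=1$ is the impossibility of public-key encryption with classical keys~\cite{CKT}, with a different dependence on the parameters.

We can also allow a little quantum memory.

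\begin{theorem}\label{thm:mem}
If each party may keep $s$ qubits between rounds, Theorem~\ref{thm:main} holds with $(2^{s+1}TR/\eps)^{C^R}$ queries, for a larger constant $C$.
\end{theorem}

Proof.
At the end of each round, let the speaker measure a uniformly random $s$-qubit Pauli operator on her memory, with result $e\in\{-1,1\}$. In her next round she prepares a uniformly random vector from a fixed eigenbasis of that operator. Call its eigenvalue $e'$. She makes this choice at once and records everything in her view. The result is an $(R,T)$-protocol.

The Pauli expansion $\rho=2^{-s}\sum_W\mathrm{tr}(W\rho)W$ shows that the identity channel equals $4^s$ times the expectation of this operation weighted by $ee'$. So for every $x$, the original distribution of the transcript and views is obtained from the new one by multiplying by $4^{sR}$ and by a sign from each view, and then forgetting the extra records.

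Apply Theorem~\ref{thm:main} to the new protocol with error $4^{-sR}\eps/2$, and use the same eavesdropper on the original one. The original distribution of $(\Pi,v_A,v_B)$ is then within $\ell_1$-distance $\eps$ of a signed measure of the form $f_\P i(v_A)g_\Pi(v_B)$, with one pair of functions for each history. Taking absolute values does not increase this distance, and normalizing at most doubles it. The result is a distribution with conditionally independent views, at total variation distance at most $\eps$. \qed

\subsection{One-way functions}

Fortnow and Rogers~\cite{FR} proposed joining a random oracle to one that makes $\P=\PSPACE$. In that world our eavesdropper is efficient. As in their paper, quantum machines have amplitudes in $\{0,\pm3/5,\pm4/5,\pm1\}$. Call a protocol for one-bit keys \emph{secure} if the keys agree with probability $1-o(1)$ and no polynomial-time eavesdropper guesses $k_B$ with probability more than $1/2+o(1)$.

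\begin{corollary}
There is an oracle relative to which $\P=\BQP$ and quantum-secure one-way functions exist, but no polynomial-time constant-round quantum protocol with classical messages and memory is secure, even against deterministic eavesdroppers.
\end{corollary}

Proof.
Use $H\oplus G$, where $H$ is $\PSPACE$-complete and $G$ is random. With probability one, $\P=\BQP$ relative to this oracle~\cite[Theorem 9.1]{CKT}, and $G$ provides a quantum-secure one-way function by the search lower bound of~\cite{BBBV}.

Fix a protocol and put $\eps=1/100$. The eavesdropper of Corollary~\ref{cor:ka} needs only norms and influences of sources. An amplitude is a sum over computation paths, each contributing a product of transition amplitudes and a monomial in the oracle bits. Each norm and influence is thus a sum over pairs of paths with matching monomials, and can be computed exactly in polynomial space. So Eve runs in polynomial time relative to $H\oplus G$.

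Suppose the protocol is secure for a set of $G$ of positive measure. By the Lebesgue density theorem we can fix finitely many bits of $G$ so that this set has conditional measure at least $0.99$. Build these bits into the protocol. On average over $G$, the keys now agree with probability at least $0.99-o(1)$, so Eve succeeds with probability at least $0.97-o(1)$. Security bounds the same average by $0.505+o(1)$, a contradiction. There are only countably many protocols. \qed

\section{Many Rounds}

The number of queries in Theorem~\ref{thm:main} grows quickly with $R$, while the classical bound is polynomial in $R$. We show that some exponential growth is necessary.

\begin{theorem}\label{thm:lower}
There is a constant $c_1>0$ such that for every $n\ge1$ there is a $(2n+2,1)$-protocol that no eavesdropper with at most $2^{n-1}$ classical queries $\eps$-separates for any $\eps<c_1/(n+1)^4$.
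\end{theorem}

In each stage of the protocol, each party obtains a private bit that is weakly correlated with a Fourier coefficient of the oracle on a subspace. If Eve reads the two halves of that subspace unequally, her answers correlate the two bits. The next stage takes place on one of those halves.

Proof.
Identify the coordinates with $\mathbf F_2^n$. Put $m=n+1$, and let $a,b>0$ satisfy $a^2+b^2=1$ and $b^2=c_2/m^3$, for a small absolute constant $c_2$.

There are stages $k=0,\dots,n$. Stage $k$ uses a public subspace $V_k$ of dimension $n-k$, starting with $V_0=\mathbf F_2^n$. For a linear form $s$ on $V_k$, put
\[
L_s(x)=|V_k|^{-1/2}\sum_{j\in V_k}(-1)^{s(j)}x_j .
\]
With one query and a Fourier transform, a party prepares $a|{\perp}\rangle+b|V_k|^{-1/2}\sum_sL_s(x)|s\rangle$. She applies the isometry
\[
|{\perp}\rangle\mapsto(2|V_k|)^{-1/2}\sum_{s,\,e=\pm1}|s,e\rangle,\qquad |s\rangle\mapsto2^{-1/2}\sum_{e=\pm1}e\,|s,e\rangle
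\]
and measures. The outcome $(s,e)$ has probability $(a+ebL_s(x))^2/(2|V_k|)$.

Alice obtains $(s_k,e_k)$ and Bob obtains $(s_k',e_k')$ in this way. They announce $s_k$ and $s_k'$ and keep the signs. For $k<n$, the next subspace $V_{k+1}$ is the kernel of $s_k+s_k'$ if $s_k\ne s_k'$, and a fixed hyperplane of $V_k$ otherwise.

We may fix Eve's coins, since the bound below holds for each choice. Fix a transcript $\tau$, so that she is a decision tree. Write $L_k$ and $L_k'$ for the two announced Fourier coefficients of stage $k$. The pair $(\tau,x)$ has probability $p_\tau W(x)\mu(x)$, where
\[
p_\tau=\prod_k|V_k|^{-2},\qquad W=\prod_k(a^2+b^2L_k^2)(a^2+b^2L_k'^2),
\]
and the numbers $p_\tau$ sum to $1$. Given $\tau$ and $x$, the private signs are independent. The means of $e_k$ and $e_k'$ are $2bX_k$ and $2bX_k'$, where $X_k=aL_k/(a^2+b^2L_k^2)$ and similarly for $X_k'$.

Let $\E_\lambda$ and $\Cov_\lambda$ refer to the uniform distribution on the subcube of a leaf $\lambda$. Let $r_k$ be the fraction of $V_k$ that $\lambda$ leaves unread, and put $r_{n+1}=0$. Then
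\[
\Cov_\lambda(L_k,L_k')=|V_k|^{-1}\sum_{j\in V_k\setminus\dom\lambda}(-1)^{s_k(j)+s_k'(j)} .
\]
This equals $r_{k+1}-r_k$ if $s_k\ne s_k'$. It equals $r_k$ if $s_k=s_k'$, which is always the case for $k=n$. So at every leaf
\begin{equation}\label{eq:telescope}
\sum_k|\Cov_\lambda(L_k,L_k')|\ge\sum_k(r_k-r_{k+1})=r_0\ge1/2 .
\end{equation}

It remains to pass from the Fourier coefficients to the private signs. The history $(\tau,\lambda)$ has probability $p_\tau2^{-|\lambda|}\E_\lambda W$, and
\begin{equation}\label{eq:cov}
\E_\lambda[W]\cdot\Cov(e_k,e_k'\mid\tau,\lambda)=4b^2\left(\E_\lambda[WX_kX_k']-\frac{\E_\lambda[WX_k]\,\E_\lambda[WX_k']}{\E_\lambda W}\right).
\end{equation}
In the following estimates the norms are taken under $\mu$ and the implied constants are absolute. Khintchine's inequality gives $\|L_k\|_p\le\sqrt p$ for $p\ge2$. Since $|X_k-L_k|\le2b^2|L_k|(1+L_k^2)$, we have $\|X_k-L_k\|_6=O(b^2)$, and likewise for $X_k'$.

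Each of the $2m$ factors of $W$ has the form $1+b^2(L^2-1)$, where $\|L^2-1\|_{12m}\le25m$. Expanding the product and using H\"older's inequality,
\[
\|W-1\|_6\le(1+25mb^2)^{2m}-1=O(m^2b^2).
\]
Also $W\ge(1-b^2)^{2m}\ge1/2$ everywhere.

So $W$, $X_k$ and $WX_k$ are within $O(m^2b^2)$ of $1$, $L_k$ and $L_k$ in the $3$-norm, and likewise with primes. Conditional expectation does not increase this norm, and $|1/\E_\lambda W-1|\le2|\E_\lambda W-1|$. By H\"older's inequality again, the expression in parentheses in~(\ref{eq:cov}) differs from $\Cov_\lambda(L_k,L_k')$ by $O(m^2b^2)$, in mean absolute value over leaves weighted by $2^{-|\lambda|}$.

Sum over $k$, use~(\ref{eq:telescope}), and average over $\tau$. For $c_2$ small enough we get
\[
\sum_k\E\,|\Cov(e_k,e_k'\mid\Pi)|\ge4b^2\bigl(1/2-O(m^3b^2)\bigr)\ge b^2 .
\]
So for some $k$ the expectation is at least $c_2/m^4$.

Suppose that Eve $\eps$-separates the protocol. Then the distribution of the views given $\Pi$ is within expected total variation distance $2\eps$ of a product distribution. A change of $\delta$ in total variation changes the covariance of two signs by at most $6\delta$. Hence $12\eps\ge c_2/m^4$, and we take $c_1=c_2/12$. \qed

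\section{Conclusions}

Quantum queries to a random oracle do not yield key agreement in a constant number of rounds, as long as the parties store classical data or logarithmically many qubits. For many rounds, the independence lemma behind the classical impossibility theorem is false.

Two questions remain. The first concerns many rounds. We expect that key agreement is still impossible, but Theorem~\ref{thm:lower} shows that a proof cannot simply make the views independent, to any inverse polynomial accuracy, given everything a classical eavesdropper has read. It may have to let her discard some of it.

The second concerns large quantum memory, where even two messages are open. Our hybrid argument needs classical memory so that it can apply Theorem~\ref{thm:pre} separately to each value of the view. A presampling theorem for tests that hold quantum information about the oracle would be the natural next step.

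\begin{thebibliography}{KNVY26}

\bibitem[AA14]{AA}
S.~Aaronson and A.~Ambainis.
\newblock The need for structure in quantum speedups.
\newblock {\em Theory of Computing}, 10(6):133--166, 2014.

\bibitem[ACC+22]{ACC}
P.~Austrin, H.~Chung, K.-M. Chung, S.~Fu, Y.-T. Lin, and M.~Mahmoody.
\newblock On the impossibility of key agreements from quantum random oracles.
\newblock In {\em CRYPTO}, 2022.

\bibitem[BBBV97]{BBBV}
C.~Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani.
\newblock Strengths and weaknesses of quantum computing.
\newblock {\em SIAM Journal on Computing}, 26(5):1510--1523, 1997.

\bibitem[BBC+01]{BBCMW}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf.
\newblock Quantum lower bounds by polynomials.
\newblock {\em Journal of the ACM}, 48(4):778--797, 2001.

\bibitem[BDST26]{BDST}
G.~Blanc, J.~Docter, C.~Strassle, and L.-Y. Tan.
\newblock Quantum speedups require structure or depth.
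\newblock arXiv:2608.19158, 2026.

\bibitem[BLS26]{BLS}
N.~Bansal, S.~Lovett, and M.~Sinha.
\newblock An average-case Talagrand inequality with applications to quantum speedups.
\newblock arXiv:2612.10644, 2026.

\bibitem[BM09]{BM}
B.~Barak and M.~Mahmoody-Ghidary.
\newblock Merkle puzzles are optimal: an $O(n^2)$-query attack on any key exchange from a random oracle.
\newblock In {\em CRYPTO}, 2009.

\bibitem[CDGS18]{CDGS}
S.~Coretti, Y.~Dodis, S.~Guo, and J.~Steinberger.
\newblock Random oracles and non-uniformity.
\newblock In {\em EUROCRYPT}, 2018.

\bibitem[CE26]{CE}
Classical eavesdroppers break public-key encryption from quantum random oracles.
\newblock arXiv:2612.11454, 2026.

\bibitem[CKT26]{CKT}
A.~\c{C}akan, D.~Khurana, and K.~Tomer.
\newblock Impossibility of PKE from quantum random oracles via a strong Aaronson-Ambainis simulation theorem.
\newblock arXiv:2612.06198, 2026.

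\bibitem[FR99]{FR}
L.~Fortnow and J.~Rogers.
\newblock Complexity limitations on quantum computation.
\newblock {\em Journal of Computer and System Sciences}, 59(2):240--252, 1999.

\bibitem[GLLZ21]{GLLZ}
S.~Guo, Q.~Li, Q.~Liu, and J.~Zhang.
\newblock Unifying presampling via concentration bounds.
\newblock In {\em TCC}, 2021.

\bibitem[HOZ16]{HOZ}
I.~Haitner, E.~Omri, and H.~Zarosim.
\newblock Limits on the usefulness of random oracles.
\newblock {\em Journal of Cryptology}, 29(2):283--335, 2016.

\bibitem[IR89]{IR}
R.~Impagliazzo and S.~Rudich.
\newblock Limits on the provable consequences of one-way permutations.
\newblock In {\em STOC}, pages 44--61, 1989.

\bibitem[KNVY26]{KNVY}
F.~Kitagawa, R.~Nishimaki, A.~Villanyi, and T.~Yamakawa.
\newblock Towards the impossibility of imperfectly complete key agreement in the QROM.
\newblock arXiv:2608.17610, 2026.

\bibitem[LLLL26]{LLLL}
L.~Li, Q.~Li, X.~Li, and Q.~Liu.
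\newblock Impossibility of perfectly complete many-round key agreement in the QROM.
\newblock arXiv:2608.03824, 2026.

\bibitem[O'D14]{OD}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem[Tur26]{Tur}
D.~Turturean.
\newblock A proof of the Aaronson-Ambainis conjecture.
\newblock arXiv:2611.09773, 2026.

\bibitem[Unr07]{Unruh}
D.~Unruh.
\newblock Random oracles and auxiliary input.
\newblock In {\em CRYPTO}, 2007.

\bibitem[YZ24]{YZ}
T.~Yamakawa and M.~Zhandry.
\newblock Verifiable quantum advantage without structure.
\newblock {\em Journal of the ACM}, 71(3):20:1--20:50, 2024.

\end{thebibliography}

\end{document}
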